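\documentclass[11pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\n}{{\boldsymbol{n}}}
\newcommand{\p}{{\boldsymbol{p}}}
\newcommand{\betab}{{\boldsymbol{\beta}}}
\newcommand{\dR}{\mathbf{R}}
\renewcommand{\hom}{\mathcal{H}om}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cone}{\operatorname{Cone}}
\newcommand{\spec}{\operatorname{Spec}}
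\newcommand{\at}{\operatorname{At}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Mp}{M^{\mathrm{pl}}}

\title[Nested Hilbert schemes on singular surfaces]{Nested Hilbert schemes on singular surfaces:\\ Virtual fundamental class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct virtual fundamental classes on the nested Hilbert schemes of points and curves of every normal projective surface whose singularities are complete intersections or T-singularities. The surface need not be smoothable. The classes are invariant under $\mathbb Q$-Gorenstein deformations, and for nonsingular surfaces they are those of Gholampour, Sheshmani and Yau. They come from an extension of the latter classes to locally planar subschemes of nonsingular varieties of any dimension. We show that no such extension exists to all normal Gorenstein surfaces, or to all integral local complete intersection surfaces.
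\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The Hilbert scheme of curves on a nonsingular projective surface has a virtual class, which D\"urr, Kabanov and Okonek used to define algebraic Seiberg-Witten invariants \cite{DKO07}. Gholampour, Sheshmani and Yau extended it to nested Hilbert schemes of points and curves \cite{GSY20}. Gholampour and Thomas recovered these classes from degeneracy loci and computed their pushforwards \cite{GT20a,GT20b}. More recent work treats 3-term complexes \cite{DG26}, $K$-theoretic invariants of the plane \cite{Mi26}, and applications to Vafa-Witten theory \cite{AKL26}.

All of this concerns nonsingular surfaces, apart from the normal crossing degenerations used for points in \cite[Section 4.3]{GSY20}. On a singular surface the complexes $\dR\Hom(I,I)$ from which the obstruction theory is built are unbounded, already when $I$ is the ideal of a singular point. This paper shows that the virtual class nevertheless survives on a large class of singular surfaces, including all log terminal $\mathbb Q$-Gorenstein degenerations of nonsingular ones.

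\subsection{Nested Hilbert schemes on singular surfaces}
Let $S$ be a projective surface over $\C$ with an ample line bundle $L$. Fix $r\ge2$ and polynomials $\p=p_1,\dots,p_r$ of degree at most one, with $p_r$ constant. The nested Hilbert scheme $S^{[\p]}$ parameterizes flags $S\supset Z_1\supseteq\dots\supseteq Z_r$ in which $Z_i$ has Hilbert polynomial $p_i$.

If $S$ is nonsingular, the ideal of $Z_i$ is $I_i(-C_i-\dots-C_{r-1})$, where $I_i$ has finite colength $n_i$ and $C_i$ is an effective divisor of class $\beta_i$. Thus $S^{[\p]}$ is a finite disjoint union of the schemes $S^{[\n]}_\betab$ of \cite{GSY20}. By Theorem 1 of that paper, each has a perfect obstruction theory and a virtual class
\begin{equation}\label{gsy}
[S^{[\n]}_\betab]^{\vir}\in A_d(S^{[\n]}_\betab),\qquad d=n_1+n_r+\tfrac12\sum_{i<r}\beta_i\cdot(\beta_i-K_S).
\end{equation}

We call a normal projective surface $S$ \emph{admissible} if $K_S$ is $\mathbb Q$-Cartier and, at each singular point, the index one cover is a complete intersection and the germ has a $\mathbb Q$-Gorenstein smoothing. This is a local condition. It holds for all normal local complete intersection (lci) surfaces, and for the T-singularities of \cite{KS88}. A flat projective family $\cS\to B$ of such surfaces is \emph{$\mathbb Q$-Gorenstein} if the reflexive powers of $\omega_{\cS/B}$ are flat and commute with base change. This is automatic when the fibers are lci. Our main result is (Propositions \ref{indep} and \ref{deform}):

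\begin{theorem}\label{thm1}
For every admissible surface $S$ and every $\p$ there is a canonical class
$$[S^{[\p]}]^{\vir}\in A_*(S^{[\p]})$$
with the following properties.
\begin{enumerate}[1.]
\item If $S$ is nonsingular, it is the sum of the classes \eqref{gsy}. In general, on the flags that avoid the singular points, it is the restriction of the classes \eqref{gsy} of a resolution.
\item Let $\cS\to B$ be a polarized $\mathbb Q$-Gorenstein family of admissible surfaces over a nonsingular quasi-projective variety. There is a class on the relative nested Hilbert scheme whose Gysin restriction to each $b\in B$ is $[S_b^{[\p]}]^{\vir}$.
\end{enumerate}
\end{theorem}

As in the nonsingular case, the class may have components of several dimensions. We do not claim that it comes from an absolute perfect obstruction theory.

A global smoothing of $S$ produces a class on $S^{[\p]}$ by specialization. Theorem \ref{thm1} says that all $\mathbb Q$-Gorenstein smoothings produce the same class, even if they lie in different components of the deformation space. It also provides the class when there is no smoothing, which happens already for surfaces with rational double points \cite{Ca89}.

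One would like Theorem \ref{thm1} for all surfaces and all flat families. This is false, even for the scheme of lines (Section \ref{special}):

\begin{theorem}\label{thm2}
Let $\p=(l+1,0)$. Each of the following polarized surfaces has two smoothings along which \eqref{gsy} specializes to different elements of $A_*(S^{[\p]})$:
\begin{enumerate}[1.]
\item the cone over an elliptic normal curve of degree $8$, which is normal and Gorenstein;
\item an integral surface with only normal crossings and pinch points, which is lci;
\item the cone over the rational normal quartic, which is admissible.
\end{enumerate}
So in Theorem \ref{thm1} one can omit neither the complete intersection condition, nor normality, nor the $\mathbb Q$-Gorenstein condition on families.
\end{theorem}

We leave open whether, for other isolated singularities, a \emph{choice} of local smoothings determines a class.

\subsection{Planar nested Hilbert schemes}
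To prove Theorem \ref{thm1} we first remove the assumption that the ambient space is a surface. Let $M(X)$ be the scheme of all flags $Z_1\supseteq\dots\supseteq Z_r$ of proper subschemes of $X$ with $\dim Z_1\le1$ and $\dim Z_r\le0$. A scheme is \emph{planar} if its Zariski tangent spaces have dimension at most two. Let $\Mp(X)\subseteq M(X)$ be the open subscheme where $Z_1$ is planar. We prove (Propositions \ref{funct} and \ref{compare}):

\begin{theorem}\label{thm3}
For every nonsingular quasi-projective variety $X$ of dimension at least two and every line bundle $\Lambda$ on $X$ there is a canonical class $[\Mp(X)]^{\vir}_\Lambda\in A_*(\Mp(X))$ such that:
\begin{enumerate}[1.]
\item if $X$ is a projective surface and $\Lambda=\omega_X$, it is given by \eqref{gsy};
\item for a morphism $g:X\to Y$ of such varieties, the virtual pullback \eqref{pull} takes $[\Mp(Y)]^{\vir}_\Lambda$ to the restriction of $[\Mp(X)]^{\vir}_{g^*\Lambda}$.
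\end{enumerate}
\end{theorem}

Now embed a normal lci surface $S$ in a sufficiently positive nonsingular variety $P$. We extend the class of Theorem \ref{thm3} arbitrarily from $\Mp(P)$ to $M(P)$ and pull it back to $S^{[\p]}$. Using only local smoothings of the singularities, we show that this pullback kills every cycle of non-planar flags (Proposition \ref{vanish}). So the extension does not matter. For non-Gorenstein singularities we do the same on the canonical covering stack of \cite{Ha04,AH11}.

Several earlier ideas enter the proof of Theorem \ref{thm3}. The separation of curves from points and the use of affine bundles follow \cite{GT20a,GT20b}. The cycle $\nu$ of Section \ref{2-step} is modeled on the vertex operator of \cite{CO12}. We identify it using cosection localization \cite{KL13} and a dimension count of the kind familiar from \cite{Na99}. Part 2 is an analog of the functoriality of Gromov-Witten classes in \cite{KKP03}.

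\subsection{Notation and conventions}\label{notcon}
\begin{enumerate}
\item We work over $\C$ with integral Chow groups, and treat Hilbert schemes one connected component at a time. The projection from a universal family is denoted by $\pi$, and a subscript $T$ denotes base change to $T$. Most pullback symbols are omitted.

\item $A(Y\to B)$ is the bivariant Chow group \cite[Chapter 17]{Fu98}. Flat pullback along $h$ is the bivariant class $h^*$. If $h:H\to B$ is smooth, then
\begin{equation}\label{smooth}
A(Y\to H)\longrightarrow A(Y\to B),\qquad v\mapsto v\circ h^*
\end{equation}
is an isomorphism \cite[Proposition 17.4.2]{Fu98}. By resolution of singularities, any two bivariant classes commute \cite[Example 17.4.4]{Fu98}.

\item A relative perfect obstruction theory \cite{BF97} defines a bivariant class, the virtual pullback. Virtual pullbacks compose when the obstruction theories form an exact triangle compatible with that of the cotangent complexes \cite{Ma12}. The virtual class of a quasi-projective scheme depends only on the $K$-theory class of its virtual tangent bundle \cite[Theorem 4.6]{Si04}. By Jouanolou's trick, a quasi-projective scheme carries an affine bundle with affine total space. Pullback to an affine bundle is an isomorphism on Chow groups.

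\item Our obstruction theories come from quasi-smooth morphisms of derived schemes by truncation \cite{STV15}, so compositions give compatible triangles. We use two derived moduli spaces. The derived Hilbert scheme of a nonsingular $X$ has tangent complex $\dR\Gamma(N_{D/X})$ at an lci subscheme $D$ \cite{CK02}, \cite[Section 8.3]{Lu04}. For a morphism $g:X\to Y$ with perfect tangent complex $\TT_g$, and a flat proper family of maps $Z\to Y$, the derived space of lifts $Z\to X$ has relative tangent complex $\dR\pi_*(\TT_g|_Z)$ \cite[Section 19.1]{Lu18}, \cite{HP23}.

\item Let $g:X\to Y$ be a separated lci morphism, assumed representable in the case of stacks. Let $M(X/Y)\subseteq M(X)$ be the open subscheme where $g|_{Z_1}$ is a closed embedding and $H^2(\TT_g|_{Z_1})=0$. It is open in the space of flags in $Y$ with a lift of $Z_1$ to $X$. So item 4 gives a relative perfect obstruction theory and a virtual pullback
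\begin{equation}\label{pull}
g^!\in A\big(M(X/Y)\to M(Y)\big).
\end{equation}
We have $(g'\circ g)^!=g^!\circ g'^{\,!}$ wherever the right hand side is defined.
\end{enumerate}

\section{Planar nested Hilbert schemes}\label{planar}
Let $X$ be a nonsingular quasi-projective variety of dimension $c+2$, with a line bundle $\Lambda$. Let $\D=\D(X)\subseteq\Mp(X)$ be the open subscheme of flags whose members are Cohen-Macaulay curves or empty.

\begin{lem}\label{split}
Let $Z_\bullet$ be a family of planar flags over $B$. There is a canonical family $D_\bullet\in\D(B)$, compatible with base change, such that $D_i\subseteq Z_i$ and
$$\T_i:=\ker(\O_{Z_i}\to\O_{D_i})$$
is a line bundle on a subscheme $A_i$ that is finite and flat over $B$.
\end{lem}
\begin{proof}
At a point of a fiber of $Z_1$, choose analytic coordinates $x,y,z_1,\dots,z_c$ on $X$ such that $x,y$ embed the fiber. By Nakayama's lemma they embed the family. So locally $Z_1$ is the graph of a map to $\C^c$ from a flat family of subspaces of a bidisc $U$.

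We argue as in \cite{Fo68}. The ideal of $Z_i$ in $U\times B$ has a free resolution of length one, compatible with base change. By the Hilbert-Burch theorem it equals $F_iI_i$, where $F_i$ defines a relative Cartier divisor and $\O/I_i$ is finite and flat over $B$. The sheaf $\O/F_i$ has no nonzero section with support finite over $B$. Hence $\T_i:=(F_i)/F_iI_i$ consists of the sections of $\O_{Z_i}$ supported where the fibers are not Cohen-Macaulay of dimension one. This description is global and algebraic. For the same reason $F_i$ vanishes in $\O/F_{i+1}$, where it is killed by $I_i$. Thus
$$F_i=f_iF_{i+1},\qquad f_iI_i\subseteq I_{i+1},$$
and the curves $D_i=\{F_i=0\}$ are nested.
\end{proof}

We obtain a morphism $\Mp(X)\to\D$. Fix the lengths $n_i$ of the $A_i$. Let $h_i:H_i\to\D$ parameterize planar $Z_i$ with curve part $D_i$, and let $M_i\to\D$ parameterize planar pairs $Z_i\supseteq Z_{i+1}$ with curve parts $D_i\supseteq D_{i+1}$. The part of $\Mp(X)$ with the given lengths is
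$$M_1\times_{H_2}M_2\times_{H_3}\cdots\times_{H_{r-1}}M_{r-1}.$$

The proof of Lemma \ref{split} also gives local models. Given a point of $M_i$, let $U$ be a disjoint union of bidiscs as above, one for each point of $A_i\cup A_{i+1}$. Over a given deformation of the curves, to deform $Z_i\supseteq Z_{i+1}$ is to deform $I_i$ and $I_{i+1}$, and to lift the functions $z_1,\dots,z_c$ from $\O/F_i$ to $\O/F_iI_i$. The lifts form a torsor under $(\pi_*\T_i)^{\oplus c}$. So, as analytic germs over $\D$,
\begin{equation}\label{model}
\begin{aligned}
H_i&\cong\D\times U^{[n_i]}\times\C^{cn_i},\\
M_i&\cong\{f_iI_i\subseteq I_{i+1}\}\subseteq H_i\times U^{[n_{i+1}]}.
\end{aligned}
\end{equation}
The first description holds at every point of $H_i$. In particular $h_i$ is smooth of relative dimension $(c+2)n_i$.

\subsection{Flags of curves}
A planar Cohen-Macaulay curve $D_i$ is lci. Let $N_i$ be its normal bundle in $X$. A flag is a tuple of subschemes together with lifts of the maps $D_{i+1}\to X$ to $D_i$. By item 4 of Section \ref{notcon}, $\D$ is the truncation of a derived scheme with tangent complex
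$$\dR\pi_*\Big[\bigoplus_iN_i\longrightarrow\bigoplus_iN_i|_{D_{i+1}}\Big],\qquad (s_i)\mapsto(s_i|_{D_{i+1}}-s_{i+1}).$$
The map of sheaves is surjective, since it is triangular with surjective diagonal. Its kernel is a flat family of sheaves on curves, with graded pieces $N_i\otimes I_{D_{i+1}/D_i}$. So the tangent complex has amplitude $[0,1]$, and we get a class $[\D]^{\vir}$.

For a morphism $g:X\to Y$ of nonsingular varieties put $\D(X/Y):=\D(X)\cap M(X/Y)$. Its derived structure is that of the space of lifts of $D_1$ over the derived scheme $\D(Y)$. Therefore
\begin{equation}\label{curves}
g^![\D(Y)]^{\vir}=[\D(X)]^{\vir}|_{\D(X/Y)}.
\end{equation}
If $X$ is a surface and $C_i=D_i-D_{i+1}$, the graded pieces are $\O_{C_i}(C_i)$. So in $K$-theory
\begin{equation}\label{TD}
T^{\vir}_\D=\sum_{i<r}\dR\pi_*\O_{C_i}(C_i).
\end{equation}

\subsection{$2$-step flags}\label{2-step}
Fix $i<r$. In this subsection we write $1,2$ for the indices $i,i+1$, and put $f=f_i$.

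Let $\J$ be the ideal of $D_2$ in $Z_1$. Locally $\J\cong\O/fI_1$, so $\J|_{A_1}$ is a line bundle. Hence
$$G:=\pi_*\hom(\J,\T_1\otimes\Lambda)$$
is a vector bundle of rank $n_1$ on $M_1$. Let $W\subseteq G$ be the closed subscheme of homomorphisms that factor through the surjection $\J\to\T_2$. In the model \eqref{model},
$$G=\{\gamma\in\O/I_1\},\qquad W=\{\gamma\mid\gamma I_2\subseteq I_1\}.$$
Let $H_1^\circ\subseteq H_1$ be the open set where $A_1$ is reduced and disjoint from $D_1$, and let $M_1^\circ$, $W^\circ$ be its preimages. Put $e:=(c+2)n_1+n_2$.

\begin{lem}\label{dim}
\begin{enumerate}[1.]
\item On $M_1^\circ$, the number $m$ of points of $A_1\setminus A_2$ is locally constant. The map $M_1^\circ\to H_1^\circ$ is flat with lci fibers of dimension $n_2-n_1+m$, and $W^\circ\subseteq G$ is a subbundle of corank $m$. In particular $W^\circ$ is flat over $H_1^\circ$, and flat of relative dimension $e$ over $\D$.
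\item The fibers of $W\setminus W^\circ\to\D$ have dimension less than $e$.
\end{enumerate}
\end{lem}
\begin{proof}
We use \eqref{model} and Brian\c con's theorem: the ideals of colength $a>0$ at a fixed point of the plane form a family of dimension $a-1$ \cite{Br77}.

For part 1, note that near a point of $A_1$ the function $f$ is a unit and $A_1$ is \'etale over the base. So there $A_2$ either equals $A_1$ or is empty. The value of $\gamma$ is arbitrary in the first case and zero in the second. The rest of $A_2$ is an arbitrary subscheme of $\{f=0\}$ of length $\ell=n_2-n_1+m$. Such subschemes are cut out of $U^{[\ell]}$ by $\ell$ equations, and on each fiber they form a family of dimension at most $\ell$. So the equations form a regular sequence on each fiber, and part 1 follows.

For part 2 we may discard the factor $\C^{cn_1}$. Stratify a fiber of $W\to\D$ by the colengths $(a_1,a_2)$ of $(I_1,I_2)$ at each point of their support, and by which of these points lie on $D_1$. The position of a point contributes $\epsilon=1$ parameter on $D_1$ and $\epsilon=2$ off it. The element $\gamma$ contributes at most $a_1$ parameters, with equality only if $I_2\subseteq I_1$ at that point. We claim that each point contributes at most $2a_1+a_2$ in total.
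\begin{itemize}
\item If $a_1=0$, then $f\in I_2$, so the point lies on $D_1$. It contributes at most $1+(a_2-1)=a_2$.
\item If $a_2=0$, then $\gamma=0$. The point contributes at most $\epsilon+a_1-1\le2a_1$, with equality only if $\epsilon=2$ and $a_1=1$.
\item If $a_1,a_2>0$, the point contributes at most $\epsilon+(a_1-1)+(a_2-1)+a_1\le2a_1+a_2$. Equality requires $\epsilon=2$, so that $I_1\subseteq I_2$, and it requires $I_2\subseteq I_1$. When $I_1=I_2$ the contribution is $2a_1+1$, so equality forces $a_1=a_2=1$.
\end{itemize}
Thus each stratum has dimension at most $2n_1+n_2$, and the inequality is strict outside $W^\circ$.
\end{proof}

For a variety $T$ over $\D$, let $\nu[T]$ be the closure in $W_T$ of the cycle $(-1)^m[W_T^\circ]$.

\begin{lem}\label{biv}
This defines a bivariant class $\nu\in A(W\to\D)$.
\end{lem}
\begin{proof}
Let $T$ be a scheme over $\D$ of dimension at most $k$. By Lemma \ref{dim}, restriction gives an isomorphism
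\begin{equation}\label{top}
A_{k+e}(W_T)\cong A_{k+e}(W_T^\circ),
\end{equation}
and both sides are groups of cycles. By \cite[Theorem 17.1]{Fu98} it suffices to check that $\nu$ commutes, on cycles, with proper pushforward, with flat pullback, and with taking the divisor of a rational function. The last property also shows that $\nu$ preserves rational equivalence. Each of these is an identity in a group of the form \eqref{top}. It holds on $W^\circ$, where $\nu$ is flat pullback times a locally constant sign.
\end{proof}

\subsection{$r$-step flags}
Restore the indices. Let $0_{G_i}^!$ denote pushforward from $W_i$ to $G_i$ followed by intersection with the zero section. By \eqref{smooth} there is a unique $v_i\in A(M_i\to H_i)$ with
\begin{equation}\label{vi}
v_i\circ h_i^*=0_{G_i}^!\circ\nu_i.
\end{equation}

\begin{defi}
Let $\Phi:=v_{r-1}\circ\dots\circ v_1\circ h_1^*\in A(\Mp(X)\to\D)$, and define
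$$[\Mp(X)]^{\vir}_\Lambda:=\Phi[\D]^{\vir}.$$
\end{defi}

The operator $\Phi$ raises dimension by $(c+1)n_1+n_r$. The next proposition is part 2 of Theorem \ref{thm3}.

\begin{prop}\label{funct}
Let $g:X\to Y$ be a morphism of nonsingular quasi-projective varieties of dimension at least two, and $\Lambda$ a line bundle on $Y$. On $M':=\Mp(X)\cap M(X/Y)$ we have $g^![\Mp(Y)]^{\vir}_\Lambda=[\Mp(X)]^{\vir}_{g^*\Lambda}$.
\end{prop}
\begin{proof}
Unprimed symbols refer to $Y$, and $M:=\Mp(Y)$. Let $\D':=\D(X/Y)$. Let $H_i'\subseteq H_i(X)$ be the open set over $\D'$ where $g|_{Z_i}$ is a closed embedding, and use primes for the objects of $X$ over it. The definitions of $G_i$, $W_i$ and $W_i^\circ$ involve only $Z_i$, its subschemes and $\Lambda|_{Z_i}$. So $M_i'$, $G_i'$, $W_i'$, $W_i'^{\,\circ}$ are base changes of the unprimed objects along
$$j_i:H_i'\longrightarrow H_i\times_\D\D'.$$
Also $M'=M\times_{H_1}H_1'$, because $H^2(\TT_g\otimes\T_1)=0$. As a morphism of smooth $\D'$-schemes, $j_i$ is lci, and its Gysin map satisfies $j_i^!h_i^*=h_i'^{\,*}$.

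\textbf{Step 1:} \emph{(factoring the virtual pullback)} Restricting a lift of $Z_1$ to $D_1$ factors $M'\to M$ through $M\times_\D\D'$. The relative tangent complexes of the derived spaces of lifts form the triangle
$$\dR\pi_*(\TT_g\otimes\T_1)\to\dR\pi_*(\TT_g|_{Z_1})\to\dR\pi_*(\TT_g|_{D_1}).$$
The same construction over $H_1$ shows that the obstruction theory of $M'\to M\times_\D\D'$ is pulled back from one for $j_1$, of rank $n_1(\dim X-\dim Y)$. This is the rank of the cotangent complex of $j_1$. For an lci morphism, the cone of a perfect obstruction theory is a shifted vector bundle. Here it has rank zero, so the virtual pullback is $j_1^!$. Hence $g^!=j_1^!\circ g_\D^!$, where $g_\D^!$ is the virtual pullback for $\D'\to\D$.

\textbf{Step 2:} \emph{(comparing the operators)} For a variety $T$ over $\D'$, the classes $j_i^!\nu_i[T]$ and $\nu_i'[T]$ agree on $W_{i,T}'^{\,\circ}$, because $W_i^\circ$ is flat over $H_i^\circ$. By \eqref{top} they are equal. Therefore
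$$v_ih_i'^{\,*}=v_ij_i^!h_i^*=j_i^!v_ih_i^*=0^!_{G_i}j_i^!\nu_i=0^!_{G_i'}\nu_i'.$$
By the uniqueness in \eqref{vi}, $v_i'$ is the base change of $v_i$. It follows that $\Phi'=v_{r-1}\cdots v_1j_1^!h_1^*=j_1^!\Phi$. By Step 1 and \eqref{curves},
$$g^!\Phi[\D]^{\vir}=j_1^!\Phi\,g_\D^![\D]^{\vir}=\Phi'[\D']^{\vir}.\qedhere$$
\end{proof}

\section{Nonsingular surfaces and proof of Theorem \ref{thm3}}
Let $S$ be a nonsingular projective surface. Then $\D$ is a union of products of Hilbert schemes of curves $C_1,\dots,C_{r-1}$, and $H_i=\D\times S^{[n_i]}$. By \cite[Proposition 2.2]{GSY20}, the virtual tangent bundle of \eqref{gsy} has $K$-theory class
\begin{equation}\label{Tgsy}
\sum_{i\le r}T_{S^{[n_i]}}+\sum_{i<r}\Big(\dR\hom_\pi\big(I_i,I_{i+1}(C_i)\big)-\dR\pi_*\O\Big).
\end{equation}
The following proposition completes the proof of Theorem \ref{thm3}.

\begin{prop}\label{compare}
The restriction of $[\Mp(S)]^{\vir}_{\omega_S}$ to $S^{[\n]}_\betab$ is the class \eqref{gsy}.
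\end{prop}
\begin{proof}
In Steps 1 and 2 we use the indices of Section \ref{2-step} and write $C=C_i$. On $\sY:=\D\times S^{[n_1]}\times S^{[n_2]}$ consider
$$F:=\pi_*\O_{A_2}(C),\qquad G=\pi_*\big(\omega_S(-C)|_{A_1}\big),\qquad K:=\dR\hom_\pi\big(\O_{A_1},\O_{A_2}(C)\big).$$
On $M_1\subseteq\sY$ the bundle $G$ is the one defined earlier, since $\T_1=\O(-D_1)|_{A_1}$ and $\J|_{A_1}=\O(-D_2)|_{A_1}$. We pull everything back to an affine bundle over $\sY$ with affine total space, and omit its rank from dimensions.

\textbf{Step 1:} \emph{(a 3-term complex)} The surjections $\O\to\O_{A_1}$ and $\O\to\O_{A_2}$ induce
$$a:K\to F,\qquad b:G^*[-2]=\dR\hom_\pi\big(\O_{A_1},\O(C)\big)\to K.$$
At every closed point $h^0(a)$ is injective and $h^2(b)$ is surjective. So $K':=\cone(a)[-1]$ has amplitude $[1,2]$. Since the base is affine, $ab=0$ and $b$ lifts to $K'$. The cone of the lift has fiberwise cohomology only in degree $1$, so it is $E[-1]$ for a vector bundle $E$. Vector bundles on an affine scheme are projective, and we obtain
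$$K\cong\big[F\xrightarrow{d_0}E\xrightarrow{d_1}G^*\big],$$
with $a$ and $b$ the obvious maps. As $K$ has rank zero, $E$ has rank $n_1+n_2$. In $K$-theory,
\begin{equation}\label{E}
E=F+G^*-K=\dR\pi_*\O(C)-\dR\hom_\pi\big(I_1,I_2(C)\big).
\end{equation}

After any base change, $\ker d_0$ consists of the homomorphisms $\O_{A_1}\to\O_{A_2}(C)$. By Serre duality, $\ker d_1^*$ consists of the homomorphisms $\O_{A_2}\to\omega_S(-C)|_{A_1}$. The equation of $C$ is a section $f$ of $F$. It follows that $M_1$ is the zero scheme of $d_0f$, and that $W=\ker d_1^*\subseteq G|_{M_1}$. Let $\mathsf e\in A(M_1\to\sY)$ be the localized Euler class of $(E,d_0f)$. It descends from the affine bundle.

\textbf{Step 2:} \emph{(cosection localization)} We claim that for every variety $T$ over $\D$,
\begin{equation}\label{key}
\mathsf e[\sY_T]=0_G^!\,\nu[T].
\end{equation}
The left hand side is the intersection of the zero section of $E$ with the normal cone of $M_{1,T}$ in $\sY_T$. This cone lies in $\ker d_1$, because $d_1d_0f=0$. Let $\sC$ be its pullback to the total space of $G|_{M_{1,T}}$. On that space the tautological element $\gamma$ gives a cosection $\sigma:=\gamma\circ d_1:E\to\O$. Its zero scheme is $W_T$, and $\sC\subseteq\ker\sigma$.

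The localized Gysin map of \cite[Section 2]{KL13} lifts $0_E^![\sC]$ to a class $\alpha\in A_{\dim T+e}(W_T)$, where $e=2n_1+n_2$. It is defined by blowing up the zeros of $\sigma$ in the support of each component of $\sC$ on which $\sigma\neq0$. So it has integer coefficients and commutes with restriction to open sets. By \eqref{top}, it suffices to prove $\alpha=\nu[T]$ on $W_T^\circ$.

By Lemma \ref{dim}, $M_{1,T}^\circ$ is regularly embedded in $\sY_T$ with codimension $n_1+n_2-m$, and $d_1$ has constant rank $m$ on it. So there $\sC$ is the subbundle $\ker d_1$. Moreover $E/\sC=(G/W^\circ)^*$, and $\sigma$ is pairing with the tautological section of $G/W^\circ$. If $m=0$, this gives $\alpha=[W_T^\circ]$. If $m>0$, blow up $W_T^\circ$, with exceptional divisor $\Delta$. By definition $\alpha$ is the pushforward of
$$-\Delta\cdot c_{m-1}\big(\ker(E/\sC\to\O(-\Delta))\big).$$
The divisor $\Delta$ is a $\PP^{m-1}$-bundle over $W_T^\circ$. On its fibers the kernel is $\Omega_{\PP^{m-1}}(1)$, whose top Chern class has degree $(-1)^{m-1}$. Hence $\alpha=(-1)^m[W_T^\circ]$, which proves \eqref{key}.

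\textbf{Step 3:} \emph{(comparing obstruction theories)} By \eqref{key} and \eqref{vi}, $v_i$ is flat pullback to $H_i\times S^{[n_{i+1}]}$ followed by $\mathsf e_i$. So
$$\Phi[\D]^{\vir}=\mathsf e_{r-1}\cdots\mathsf e_1\Big([\D]^{\vir}\times\prod_i[S^{[n_i]}]\Big).$$
Choose a tower of affine bundles over $\D\times\prod_iS^{[n_i]}$, with affine total space, on which all the $E_i$ are defined. Let $\widetilde M$ be the preimage of $M=S^{[\n]}_\betab$. It is the zero scheme of a section of $\bigoplus E_i$ on a scheme smooth over $\D$. This gives a relative perfect obstruction theory $R\to\mathbb L_{\widetilde M/\D}$, whose virtual pullback takes $[\D]^{\vir}$ to the pullback of $\Phi[\D]^{\vir}$.

Let $R_\D\to\mathbb L_\D$ be the obstruction theory of $\D$. Its cone has cohomology in degrees $\le-2$, while $R[-1]$ is a complex of projective modules in degrees $0,1$. So $R[-1]\to\mathbb L_\D|_{\widetilde M}$ lifts to $R_\D|_{\widetilde M}$. By the five lemma, the cone of the lift is an absolute perfect obstruction theory on $\widetilde M$, compatible with $R$ and $R_\D$. Its virtual class is the pullback of $\Phi[\D]^{\vir}$, and its virtual tangent bundle has class
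$$T^{\vir}_\D+\sum_{i\le r}T_{S^{[n_i]}}-\sum_{i<r}E_i+T_{\widetilde M/M}.$$
By \eqref{TD} and \eqref{E}, this is \eqref{Tgsy} plus $T_{\widetilde M/M}$. The same lifting argument for the smooth map $\widetilde M\to M$ shows that the pullback of \eqref{gsy} is the virtual class of a perfect obstruction theory with this $K$-theory class. By \cite{Si04} the two pullbacks agree, and hence so do the classes on $M$.
\end{proof}

\section{Singular surfaces and proof of Theorem \ref{thm1}}\label{singular}
Let $S$ be admissible. Its canonical covering stack is
$$\fS:=\Big[\spec_S\bigoplus_{j\in\mathbb Z}\omega_S^{[j]}\Big/\mathbb G_m\Big].$$
It equals $S$ over the Gorenstein locus, so a reader interested only in lci surfaces may take $\fS=S$. Near a singular point it is $[\widetilde S/\mu]$, where $\widetilde S$ is the index one cover and $\mu$ is its cyclic Galois group. Thus $\fS$ is lci with isolated singularities. Its dualizing sheaf $\omega$ is a line bundle on which the stabilizers act faithfully. In a $\mathbb Q$-Gorenstein family these stacks form a flat family \cite[Section 3]{Ha04}, \cite[Section 5]{AH11}.

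Consider a separated Deligne-Mumford quotient stack with quasi-projective coarse space. Its Hilbert functor is represented by a scheme with quasi-projective components, and these are projective if the coarse space is \cite[Theorem 1.5]{OS03}. So $M(-)$ makes sense for such stacks. We let $\Mp(-)$ be the locus of planar flags that avoid all points with nontrivial stabilizer.

Taking coarse spaces preserves flatness and closed embeddings, and commutes with base change. So it gives a morphism $M(\fS)\to M(S)$. Let
$$\rho:\fS^{[\p]}\longrightarrow S^{[\p]}$$
be its restriction over $S^{[\p]}$. A substack $Z$ with coarse space $\bar Z$ is cut out of $\bar Z\times_S\fS$ by an ideal of finite length, and this length is bounded in a bounded family of $\bar Z$. So only finitely many Hilbert functions occur, and $\rho$ is projective \cite[Section 2.2]{AH11}. The same holds in families.

\subsection{Positive embeddings}
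For a line bundle $\Lambda$ on a nonsingular stack $P$, let $\at_\Lambda$ be its Atiyah algebra. It is the relative tangent bundle of $P\to B\mathbb G_m$, and is an extension of $T_P$ by $\O$.

\begin{defi}
A \emph{positive embedding} is a closed embedding $\iota:\fS\to P$ together with a line bundle $\Lambda$ on $P$ such that
\begin{enumerate}[1.]
\item $P$ is a nonsingular separated Deligne-Mumford stack with quasi-projective coarse space, whose stabilizers act faithfully on $\Lambda$;
\item $\iota^*\Lambda\cong\omega$;
\item $H^1(\at_\Lambda|_{Z_1})=0$ for every flag in $\fS^{[\p]}$.
\end{enumerate}
\end{defi}

\begin{lem}\label{exist}
Positive embeddings exist. For a family as in Theorem \ref{thm1} with $B$ affine, there are $(P,\Lambda)$ and a closed embedding $\fS\to P\times B$ that is positive on every fiber.
\end{lem}
\begin{proof}
Choose $n$ such that $\omega^n$ descends to the coarse space. For $k\gg0$ the bundles $L^k$ and $(\omega\otimes L^k)^n$ are ample and globally generated there. By Serre vanishing on the universal family, we may also assume that $L^k$ and $(\omega\otimes L^k)^w$, for $1\le w\le n$, have no $H^1$ on any $Z_1$. Since $H^1$ is right exact on $Z_1$, global generation extends the vanishing to all $w\ge1$.

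By \cite[Section 2.4]{AH11}, the powers of $\omega\otimes L^k$ embed $\fS$ in $\mathcal P(w_0,\dots,w_a)\times B$, where $\mathcal P$ is a weighted projective stack. The sections of $L^k$ map $\fS$ to a projective space $\PP^b$. Take $P=\mathcal P(w_0,\dots,w_a)\times\PP^b$ and $\Lambda=\O(1,-1)$. By the Euler sequence, $\at_\Lambda$ is a quotient of $\bigoplus_j\O(w_j,0)\oplus\O(0,1)^{b+1}$. This gives condition 3.
\end{proof}

Fix a positive embedding. It is regular, with normal bundle $\N$. The sheaf
$$T^1:=\operatorname{coker}(T_P|_\fS\to\N)$$
is supported at the singular points. Since $H^1(T_P|_{Z_1})=0$, no quotient of $T_P|_{Z_1}$ has $H^1$. It follows that $H^1(\N|_{Z_1})=0$, and that on $\fS^{[\p]}$ we have a surjection from a vector bundle
\begin{equation}\label{onto}
\sN:=\pi_*(\N|_{Z_1})\twoheadrightarrow\pi_*(T^1|_{Z_1}).
\end{equation}
In particular \eqref{pull} gives $\iota^!:A_*(M(P))\to A_*(\fS^{[\p]})$. Explicitly, $\iota^![V]=0_\sN^![\sC_V]$, where $\sC_V\subseteq\sN$ is the normal cone of $V\cap\fS^{[\p]}$ in $V$.

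\subsection{Non-planar flags do not contribute}
\begin{prop}\label{vanish}
If a subvariety $V\subseteq M(P)$ is disjoint from $\Mp(P)$, then $\iota^![V]=0$. Consequently $\iota^!$ factors uniquely through a homomorphism
$$\iota^!:A_*(\Mp(P))\longrightarrow A_*(\fS^{[\p]}).$$
\end{prop}
\begin{proof}
The second statement follows from the first by excision. For the first, we find a section of $\sN$ that misses $\sC_V$.

\textbf{Step 1:} \emph{(the section)} Near a singular point $x$, write $\iota$ analytically as $[\widetilde S/\mu]\subset[\widetilde P/\mu]$. The germ $\widetilde S$ is an isolated complete intersection singularity. So its semiuniversal equivariant deformation has the nonsingular base $B_x=(T^1_{\widetilde S})^\mu$. Let $\Delta_x\subset B_x$ be the locus of fibers that have a singular point or a point with nontrivial stabilizer. The set of such points is finite over $B_x$, so $\Delta_x$ is an analytic germ. It is a proper subgerm, because $x$ has a $\mathbb Q$-Gorenstein smoothing.

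Choose $u_x\in B_x$ outside the tangent cone of $\Delta_x$. Together the $u_x$ form a section $u\in H^0(\fS,T^1)$. Pull back to an affine bundle over $\fS^{[\p]}$ with affine total space. By \eqref{onto}, $u|_{Z_1}$ lifts there to a section $\xi$ of $\sN$. All sections of a vector bundle have the same Gysin map, so it suffices to show that $\xi$ misses the pullback of $\sC_V$.

\textbf{Step 2:} \emph{(an arc of flags)} Suppose that a value $\xi_0\in H^0(\N|_{Z_1})$ of $\xi$ lies in $\sC_V$. Let $\mathfrak I$ be the ideal of $V\cap\fS^{[\p]}$ in $V$. The cone $\sC_V$ is the divisor $s=0$ in the variety $\spec\O_V[s,\mathfrak I/s]$. Choose a holomorphic disc in this variety through $\xi_0$ and not contained in $\sC_V$. It gives flags $Z_\bullet(t)\in V$ with $Z_\bullet(0)=Z_\bullet$, and a function $s(t)\not\equiv0$ with $s(0)=0$. Modulo $s(t)$ the flags lie in $\fS$. If $\varphi$ is a minimal equivariant system of equations of $\widetilde S$ in $\widetilde P$, then
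$$\varphi|_{Z_1(t)}=s(t)\,\eta,\qquad \eta|_{t=0}=\xi_0(\varphi),$$
for a tuple $\eta$ of functions on the total space of $Z_1(t)$.

\textbf{Step 3:} \emph{(the arc meets the planar locus)} Represent $u_x$ by a tuple $\tilde u$ of functions on $\widetilde P$. The tuples $\tilde u|_{Z_1}$ and $\xi_0(\varphi)$ have the same image in $T^1|_{Z_1}$. After adding to $\tilde u$ the derivative of $\varphi$ along a vector field, we may assume that they are equal. Then $\tilde u$ on $\{t=0\}$ and $\eta$ on $Z_1(t)$ agree on the scheme-theoretic intersection. So they have a common extension $\tilde\eta$ to the product of $\widetilde P$ and the disc. By averaging we make $\tilde\eta$ equivariant. This changes neither its restriction to $Z_1(t)$ nor the class of $\tilde\eta|_{t=0}$ in $T^1_{\widetilde S}$.

Near $x$, the scheme $Z_1(t)$ now lies on the surface
$$\widetilde S_t:=\{\varphi=s(t)\,\tilde\eta\}.$$
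These surfaces form an equivariant deformation of $\widetilde S$, which modulo $t\,s(t)$ is induced by $t\mapsto s(t)u_x$. By versality it is induced by an arc $s(t)(u_x+O(t))$ in $B_x$. By the choice of $u_x$, this arc is not contained in $\Delta_x$. So for small $t\ne0$, in a fixed neighborhood of $x$, the surface $\widetilde S_t$ is nonsingular and $\mu$ acts freely on it. There $Z_1(t)$ is planar and has no stabilizers.

The same is true near the points of $Z_1$ where $S$ is nonsingular, as both conditions are open. Since the family $Z_1(t)$ is proper, $Z_\bullet(t)\in\Mp(P)$ for small $t\ne0$. This contradicts $Z_\bullet(t)\in V$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
The points of $P$ with trivial stabilizer form a nonsingular quasi-projective variety $P^\circ$, and $\Mp(P)=\Mp(P^\circ)$.

\begin{defi}\label{main}
$[S^{[\p]}]^{\vir}:=\rho_*\,\iota^!\,[\Mp(P^\circ)]^{\vir}_\Lambda\in A_*(S^{[\p]})$.
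\end{defi}

In the next two proofs, $\bar\alpha\in A_*(M(P))$ is any extension of $[\Mp(P^\circ)]^{\vir}_\Lambda$.

\begin{prop}\label{indep}
The class $[S^{[\p]}]^{\vir}$ is independent of the positive embedding, and satisfies part 1 of Theorem \ref{thm1}.
\end{prop}
\begin{proof}
Let $(P',\Lambda')$ be a second positive embedding, and put
$$Q:=P\times_{B\mathbb G_m}P'=\operatorname{Isom}_{P\times P'}(\Lambda,\Lambda').$$
On $Q$ we have $\Lambda=\Lambda'$, with Atiyah algebra $\at_\Lambda\oplus\at_{\Lambda'}$. The projection $q:Q\to P$ is representable, separated and smooth, with relative tangent bundle $\at_{\Lambda'}$. An isomorphism $\Lambda|_\fS\cong\Lambda'|_\fS$ lifts $\iota$ to a closed embedding $\iota_Q:\fS\to Q$, which is therefore positive.

The open set $M(Q/P)$ contains $\fS^{[\p]}$, and $\iota^!\bar\alpha=\iota_Q^!q^!\bar\alpha$. A flag in $M(Q/P)$ is isomorphic to its image, so it lies in $\Mp(Q)$ if and only if its image lies in $\Mp(P)$. By Proposition \ref{funct} for $q^{-1}(P^\circ)\to P^\circ$, the class $q^!\bar\alpha$ restricts on these flags to $[\Mp(Q^\circ)]^{\vir}_\Lambda$. Proposition \ref{vanish} applies equally to subvarieties of $M(Q/P)$, by taking closures. So $P$ and $Q$ define the same class. By symmetry, so do $P'$ and $Q$.

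Let $S^\circ$ be the nonsingular locus of $S$. By Proposition \ref{funct} for $S^\circ\to P^\circ$, our class restricts on the flags in $S^\circ$ to $[\Mp(S^\circ)]^{\vir}_\omega$. Part 1 now follows from Proposition \ref{compare}, applied to a resolution of $S$ that contains $S^\circ$ as an open set.
\end{proof}

\begin{prop}\label{deform}
The classes $[S^{[\p]}]^{\vir}$ satisfy part 2 of Theorem \ref{thm1}.
\end{prop}
\begin{proof}
After passing to an affine bundle we may assume that $B$ is affine. Take $\iota:\fS\to P\times B$ as in Lemma \ref{exist}. Since $\fS$ is flat over $B$ with lci fibers, $\iota$ is a regular embedding. The bundle $\sN$ gives a relative perfect obstruction theory for $(\fS/B)^{[\p]}\subseteq M(P)\times B$, whose base change to $b$ is that of $\fS_b^{[\p]}\subseteq M(P)$. Consider the class $\rho_*\iota^!(\bar\alpha\times[B])$. The Gysin map $b^!$ commutes with $\rho_*$ and $\iota^!$, so
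$$b^!\rho_*\iota^!(\bar\alpha\times[B])=\rho_*\iota_b^!\,\bar\alpha=[S_b^{[\p]}]^{\vir}.\qedhere$$
\end{proof}

\section{Special cases and proof of Theorem \ref{thm2}}\label{special}
We first evaluate Definition \ref{main} in two simple cases.

$\bullet$ Let $S$ be a normal lci surface and $\p=(1,0)$, so that $S^{[\p]}=S$. On $P^\circ$ we have $G=\Lambda$, $m=1$, and $W$ is the zero section. Hence $[S^{[\p]}]^{\vir}=-c_1(\omega_S)\cap[S]$.

$\bullet$ Let $S\subset\PP^3$ be a normal cubic surface and $\p=(l+1,0)$. The embedding is positive with $\Lambda=\O(-1)$. The class of Theorem \ref{thm3} is the fundamental class of the Grassmannian of lines. So $[S^{[\p]}]^{\vir}$ is a zero-cycle of degree $27$, even when $S$ is a cone and has infinitely many lines.

\begin{proof}[Proof of Theorem \ref{thm2}]
In each case we give two flat projective families over $\mathbb A^1$ with central fiber $S$ and all other fibers nonsingular. In the first family the nonsingular fibers contain no lines, so the specialized class is zero. In the second, the class \eqref{gsy} has positive degree with respect to a relatively ample line bundle. By conservation of number its specialization is nonzero.

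Parts 1 and 2 use the anticanonically polarized surfaces $\FF_0=\PP^1\times\PP^1$ and $\FF_1$. All curves on $\FF_0$ have even degree. On $\FF_1$ the scheme of lines is the reduced point given by the exceptional curve. Its virtual dimension is zero, so its virtual class has degree $1$.

For parts 1 and 3 we sweep out the cone, following \cite{Pi74}. Let $X$ be a nonsingular surface with Cohen-Macaulay homogeneous coordinate ring $R$, and let $h=0$ be a nonsingular hyperplane section. The surfaces $\operatorname{Proj}R[u]/(h-tu)$ form a flat family. It has fiber $X$ for $t\ne0$, and the cone over the hyperplane section for $t=0$.

Any elliptic curve is an anticanonical divisor on both $\FF_0$ and $\FF_1$, and any two of its line bundles of degree $8$ differ by a translation. So both surfaces degenerate to the same cone. This proves part 1.

The rational normal quartic is a hyperplane section of the Veronese surface and of $(\FF_0,\O(1,2))$. The former has no lines. On the latter the lines form a $\PP^1$ of virtual dimension one, so the virtual class is $[\PP^1]$. This proves part 3.

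For part 2 we use a double cover with non-reduced branch curve, as is done for Horikawa surfaces in \cite{RR24}. On $\FF_2$, let $a$ be an equation of the negative section $\Sigma$, let $b$ be an equation of a disjoint section, and let $x_1,x_2$ be equations of two distinct fibers, of class $\Gamma$. Let $S$ be the double cover
$$w^2=a^2x_1x_2$$
in the total space of $\O(\Sigma+\Gamma)$, polarized by the pullback of $\Sigma+3\Gamma$. It is integral, and it has normal crossings over $\Sigma$ except at two pinch points.

For the first smoothing, let $\mathcal E_t$ be the extension of $\O(1)$ by $\O(-1)$ on $\PP^1$ with class $t$. The surfaces $\operatorname{Proj}\operatorname{Sym}\mathcal E_t$ deform $\FF_2$ to $\FF_0$, and their tautological line bundle deforms $\O(\Sigma+\Gamma)$. Since $H^0(\mathcal E_t)\cong H^0(\O_{\PP^1}(1))$, the sections $ax_1,ax_2$ extend to a basis $s_1,s_2$. For $t\neq0$ these cut out two disjoint sections of $\FF_0$. So $w^2=s_1s_2$ is again $\FF_0$, with polarization $\O(2,2)$.

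For the second smoothing, keep $\FF_2$ fixed and take $w^2=a(ax_1x_2+tb)$. For $t\ne0$ the branch curve is the union of $\Sigma$ and a disjoint section. The cover is a ruled surface in which the reduced preimage $\widetilde\Sigma$ of $\Sigma$ has square $-1$. So it is $\FF_1$, with polarization $2\widetilde\Sigma+3\Gamma=-K_{\FF_1}$. This proves part 2.
\end{proof}

\end{document}
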